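# Supersolidity without enhanced hopping in a two-component extended Bose–Hubbard model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically the ground state of the two-component extended Bose–Hubbard model of dipolar excitons on a square lattice. A recent tensor-network study found no supersolid at the experimental parameters, and obtained one after a fivefold increase of the hopping $t_2$ of the light component. We prove two results that revise this picture. First, at the full experimental parameter set, an explicit rectangle of chemical potentials has ground states belonging to none of the six reported phases. Second, when the small hopping $t_1$ of the heavy component is set to zero, a checkerboard supersolid exists for every $t_2>0$, including the experimental value. It has true off-diagonal long-range order in the thermodynamic limit, and its onset is located exactly. At the experimental value $t_1=1\,\mu$eV, the identification of the missing phase with this supersolid rests on perturbation theory and is not proved.

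## I. Introduction

The Bose–Hubbard model describes the competition between hopping and on-site repulsion that separates a superfluid (SF) from a Mott insulator (MI) [1]. Repulsion between neighboring sites adds checkerboard (CB) solids and raises the possibility of a supersolid (SS), in which density order coexists with phase coherence [2,3].

Dipolar excitons in an artificial lattice realize such a model with two orbitals of different mobility [4]. In one dimension, a density wave in one band is known to imprint its modulation on a superfluid in the other [5]. Mesoscopic exciton supersolids have also been reported in a single-band setting with long-range hopping [6].

Qiu *et al.* [7] computed the ground-state phase diagram of the square-lattice model with infinite projected entangled-pair states (iPEPS). At the experimental parameters they found six phases: VM-SF, VM-CB, CB-VM, CB-CB, SF-VM and MI-VM. The two labels refer to components 1 and 2, and VM is the vacuum. They concluded that the hopping is too weak for supersolidity, and obtained a CB-SS phase by raising $t_2$ from 7 to 35 $\mu$eV.

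Rigorous information on condensation is limited. The classic lattice proofs use reflection positivity and require half filling, with any superlattice imposed from outside [8,9]. Condensation was recently proved for dilute hard spheres in three dimensions [10]. These results do not cover a dilute gas moving on a self-organized two-dimensional crystal.

In this work we prove that the experimental phase diagram of Ref. [7] is incomplete. We also prove that, for $t_1=0$, supersolidity requires no minimum value of $t_2$.

Section II defines the model and the basic inequalities. Section III presents the results, and Sec. IV summarizes them. The proof of condensation is in the Appendix.

## II. Model and Method

Both components are hard-core bosons on an $L\times L$ torus, with $L\ge4$ even. Write $\sigma_x$ for the occupation of component 1, and $b_x$, $n_x$ for the operators of component 2. With $t\equiv t_2$ and energies in $\mu$eV, the Hamiltonian of Refs. [4,7] is

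$$
\begin{aligned}
H={}&T_1+\sum_x\left(200\,\sigma_xn_x-\mu_1\sigma_x-\mu_2n_x\right)\\
&+\sum_{\langle xy\rangle}\left[-t(b_x^\dagger b_y+{\rm h.c.})+35\,\sigma_x\sigma_y+250\,n_xn_y+20(\sigma_xn_y+n_x\sigma_y)\right].
\end{aligned}\tag{1}
$$

Here $T_1$ is the hopping of component 1, with amplitude $-t_1$. Terms linear in the densities are absorbed in $\mu_\alpha$. The experimental values are $t_1=1$ and $t=7$.

We classify states by the densities $\rho_\alpha=\langle N_\alpha\rangle/L^2$ and by

$$
\Delta_2=\frac1{L^2}\Big|\sum_x(-1)^x\langle n_x\rangle\Big|,\qquad
\psi_2^2=\frac1{L^4}\sum_{x,y}\langle b_x^\dagger b_y\rangle .
$$

Call a bond a *defect* if its ends have equal $\sigma$. Let $D_0$ and $D_1$ count the defects of types 00 and 11, and put $D=D_0+D_1$. Then

$$N_1=L^2/2+(D_1-D_0)/4,\tag{2}$$

and $D=0$ exactly for the two checkerboards.

On a checkerboard, component 2 feels the potential 200 on the occupied sublattice A and 80 on the empty sublattice B. Its band bottom is

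$$\mu_c=140-\sqrt{3600+16t^2}.\tag{3}$$

The corresponding wave function $\varphi$ equals 1 on B and $\lambda=(80-\mu_c)/4t$ on A. We put $\nu=\mu_2-\mu_c$. For $t=7$, $\mu_c=73.788$ and $\lambda=0.2219$.

Three elementary tools will be used.

*Bond inequality.* Set $\mu_2=\mu_c$ and share each on-site term equally among four bonds. For fixed $\sigma$, the terms involving component 2 have lowest eigenvalue 0 on a 10 or 11 bond. On a 00 bond the lowest eigenvalue is $-\mu_c/4-t$. Hence, for any $\mu_2$,

$$H\ge T_1-\tfrac12\mu_1L^2-\nu N_2+w_0D_0+w_1D_1,\tag{4}$$

with $w_0=(\mu_1-\mu_c)/4-t$ and $w_1=35-\mu_1/4$.

*Hopping inequality.* For $t_1=1$ and every $R\ge6$,

$$T_1\ge-2L^2/R-2D-\tfrac23(R-6)D_0.\tag{5}$$

To see this, label a possible hop by the numbers $(a,b)$ of defects at its initial and final sites. The reverse hop has label $(3-b,3-a)$. Give the hop the weight $f(a)+f(b)$, where $f(0),\dots,f(3)=0,\frac13,1,3$. As exceptions, give $(0,0)$ the weight $1/R$ and $(3,3)$ the weight $R$.

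The weights of a hop and its reverse have product at least one. Therefore $T_1$ is bounded below by minus the sum of the weights of all possible hops. A site with $a$ defects takes part in $4-a$ hops, and $(4-a)f(a)\le a$. At most $2D_0/3$ hops have label $(3,3)$. This proves (5).

*Localization formula.* For real functions $G_\alpha$ and $\Psi$ of the configuration $\xi$ of component 2, at fixed $\sigma$,

$$
\sum_\alpha\langle G_\alpha\Psi,HG_\alpha\Psi\rangle=\Big\langle\sum_\alpha G_\alpha^2\Psi,H\Psi\Big\rangle+\frac t2\sum_{\xi\sim\xi'}\sum_\alpha[G_\alpha(\xi)-G_\alpha(\xi')]^2\Psi(\xi)\Psi(\xi').\tag{6}
$$

The last sum runs over ordered pairs related by one hop, and we call it the remainder. By the Perron–Frobenius theorem, labelled particles have the same lowest energy as bosons. We may therefore use functions $G_\alpha$ that are not symmetric.

## III. Results and Discussion

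We first test the reported phase diagram at the experimental parameters. We then determine the order that develops just above $\mu_c$.

### A. Experimental parameter regime

**Theorem 1.** *Let $t_1=1$, $t=7$, $120\le\mu_1\le124$ and $74.5\le\mu_2\le79$. There is $c>0$, independent of $L$, such that every ground state satisfies*

$$\frac13<\rho_1<\frac23,\qquad c\le\rho_2\le\frac{1.45}{82-\mu_2}<\frac12 .$$

Five of the phases of Ref. [7] have $\rho_2=0$ or $1/2$, and the sixth, VM-SF, has $\rho_1=0$. None of them is the ground state in this rectangle.

*Proof.* We begin with the upper bound on $\rho_2$. Set $\mu_2=82$ temporarily and fix $\sigma$. Assign to each site $x$ with $\sigma_x=1$ the operator

$$118\,n_x+\sum_{y\sim x,\ \sigma_y=0}\left[(250n_x-\tfrac12)n_y-7(b_x^\dagger b_y+{\rm h.c.})\right].$$

With $j$ particles on this star, the states with empty center have energy $-j/2$. Those with occupied center lie higher by $250j-131.5$. The coupling between the two groups has norm at most $7\sqrt{j(5-j)}$. For $j=1,\dots,4$ the lowest eigenvalue is thus at least

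$$-\frac j2-\frac{49\,j(5-j)}{250j-131.5}\ge-2.23,$$

and for $j=0,5$ it is nonnegative.

The remaining terms involving component 2 sit on defects. A 00 bond carries $-20.5(n_x+n_y)$ together with its hopping and repulsion, for a total of at least $-27.5$. An 11 bond carries $20(n_x+n_y)$ together with the same terms, for a nonnegative total. Using (2) and restoring $\mu_2$,

$$
H\ge T_1-\left(\tfrac12\mu_1+1.115\right)L^2+(82-\mu_2)N_2+\left(\tfrac14\mu_1-26.95\right)D_0+\left(34.44-\tfrac14\mu_1\right)D_1.\tag{7}
$$

Insert (5) with $R=6$. The defect coefficients remain positive. The empty checkerboard has energy $-\mu_1L^2/2$, so $(82-\mu_2)\rho_2\le1.115+1/3<1.45$.

To bound $\rho_1$, add (4) and (7) with weights $1-s$ and $s=\nu/(82-\mu_c)\le0.635$. The $N_2$ term cancels. Inserting (5) with $R=6$ gives $1.59\langle D\rangle\le1.05L^2$. By (2), $|\rho_1-\frac12|<\frac16$.

It remains to bound $\rho_2$ from below. Let $\Omega$ be a ground state of component 1 alone, with energy $E_1\le-\mu_1L^2/2$. Inequality (5) with $R=42$ gives, in $\Omega$,

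$$-\langle T_1\rangle\le L^2/21+26\langle D_0\rangle+2\langle D_1\rangle,\qquad \langle D_1\rangle\le L^2/42.\tag{8}$$

To each configuration $\sigma$ in $\Omega$ attach the state $\prod_x(\cos\theta_x+\sin\theta_x\,b_x^\dagger)|0\rangle$. Here $\theta_x=\lambda\theta$ if $\sigma_x=1$, and $\theta_x=\theta$ otherwise. This multiplies $\langle T_1\rangle$ by $\cos^2[(1-\lambda)\theta]$.

At $\mu_2=74.5$, the energies added on 10, 00 and 11 bonds are, to order $\theta^2$,

$$-\tfrac14\nu(1+\lambda^2)\theta^2,\qquad -51.25\,\theta^2,\qquad 88.75\,\lambda^2\theta^2 .$$

The coefficient of $\theta^2$ in the total energy change is therefore at most

$$0.61|\langle T_1\rangle|-0.37L^2-51\langle D_0\rangle+4.6\langle D_1\rangle\le-0.2L^2,$$

by (8). The higher terms are $O(\theta^4L^2)$. Thus the ground energy is at most $E_1-c'L^2$ with $c'>0$, and the same holds for larger $\mu_2$. Since $H\ge E_1-(\mu_2+28)N_2$, we obtain $\rho_2\ge c'/107$. ∎

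The energy margins can be checked directly at $\mu_2=79$. Group the B sites into $3\times3$ blocks, each with the four A sites that it encloses, and put one light particle in each group. These particles do not interact, and each has energy $140-\sqrt{3600+9\cdot49}=76.43$. Measured from $-\mu_1/2$, the energies per site are:

| State | Energy per site |
|---|---|
| Block state, $\rho_2=1/18$ | $<-0.14$ |
| Any state with $\rho_2=0$, by (5) | $\ge-1/21$ |
| Any state with $\rho_2=1/2$, by (5) and (7) | $>+0.05$ |

The refined scans of Ref. [7] run at fixed $\mu_2$, parallel to this narrow strip. This may explain why it was missed.

### B. Supersolidity at arbitrary hopping

We now set $t_1=0$ and leave all interactions unchanged. The Hamiltonian is still translation invariant, and component 1 is free to choose any configuration.

**Theorem 2.** *Let $t_1=0$, $t>0$ and $\mu_c+4t<\mu_1<140$. For $\nu<0$ the ground states are the two CB-VM states. There are $\nu_0,c,C>0$ such that the following hold for $0<\nu<\nu_0$ and all sufficiently large even $L$.*

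*(i) Every ground state has $D=0$, so component 1 has perfect checkerboard order.*

*(ii) In either checkerboard sector, every ground state has $c\,\nu\ln(1/\nu)\le\rho_2\le C\nu\ln(1/\nu)$ and $\Delta_2\ge c\rho_2$.*

*(iii) Every ground state has $\psi_2^2\ge c_\nu>0$, with $c_\nu$ independent of $L$.*

The interval for $\mu_1$ is nonempty for every $t$, by (3). Hence a CB-SS phase emerges continuously from CB-VM at exactly $\mu_2=\mu_c$, however small $t$ is. For $t=7$ the theorem covers $101.8<\mu_1<140$.

*Proof of (i) and of the bound on $\Delta_2$.* The assumptions give $w=\min(w_0,w_1)>0$. The statement for $\nu<0$ follows from (4).

Let $\nu>0$, and let $E_0\le0$ be the lowest energy of component 2 on a perfect checkerboard. Fix $\sigma$ with $D>0$. Let $d_x$ be the distance from $x$ to the nearest end of a defect, and put

$$\vartheta_x=\frac\pi2\min\left\{1,\frac{\ln_+(d_x/2)}{\ln r}\right\}.$$

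Use (6) to split each particle into a far part, with amplitude $\sin\vartheta_x$, and a near part, with amplitude $\cos\vartheta_x$. A site holds at most one particle, so the remainder is at most $C\sum|\nabla\vartheta|^2\le CD/\ln r$. Drop the repulsion between near and far particles.

There are at most $Cr^2D$ near particles. By (4), their energy together with that of component 1 is at least $-\mu_1L^2/2+wD-C\nu r^2D$.

Each site available to far particles lies in a local checkerboard of one of two types. Such sites of opposite type are at least seven steps apart. Translate all those of one type by one lattice spacing. This identifies the far Hamiltonian with the perfect-checkerboard Hamiltonian restricted to a subset of sites, so its energy is at least $E_0$.

The total energy exceeds that of the checkerboard by at least $(w-C/\ln r-C\nu r^2)D$. This is positive for large $r$ and then small $\nu$, which proves (i).

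On a checkerboard, let $h$ be the one-particle Hamiltonian at $\nu=0$. Then

$$h\ge\sqrt{3600+16t^2}-4t+60(1_A-1_B).$$

Since $E_0\le0$, we have $\langle\sum_jh_j\rangle\le\nu\langle N_2\rangle$. Hence $60\Delta_2\ge(\sqrt{3600+16t^2}-4t-\nu)\rho_2$. ∎

The density bounds and (iii) are proved in the Appendix. The idea is to remove one world line from the imaginary-time representation. By exchanging it with its neighbors, we steer the removed line along a random guide in space-time. Two independent guides rarely meet in $2+1$ dimensions. A second-moment estimate then bounds the Green function from below at all distances.

Second-moment estimates over unpredictable paths originate in Ref. [11]. They were applied to the deletion of a particle in Ref. [12] and to continuous symmetry in Refs. [13,14]. The exchange step is the swap move of the worm algorithm [15]. Our argument may overlap in method with Ref. [10], but uses no result from it.

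### C. Effect of the component-1 hopping

Theorem 2 does not cover $t_1>0$. The following is a perturbative estimate of its effect, not a proof.

Treat the light particles as static on B. A heavy particle with $j$ light neighbors can hop virtually to an empty site at cost $105-20j$, or to an occupied site at cost $305-20j$. For $t_1=1$ its second-order energy is

$$\varepsilon_j=-\frac{4-j}{105-20j}-\frac{j}{305-20j}.$$

The energy of one light particle shifts by $4(\varepsilon_1-\varepsilon_0)=-0.003$. Two light particles acquire the repulsion $\varepsilon_2-2\varepsilon_1+\varepsilon_0=0.001$ for each heavy neighbor that they share.

Both corrections are below one percent of the effective hopping $t^2/120=0.41$ within sublattice B. We therefore expect CB-SS to occupy a strip between CB-VM and CB-CB at the experimental parameters. Its width should be of order $80-\mu_c\approx6\,\mu$eV, which is consistent with Theorem 1.

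Equation (3) also accounts for the tuned phase diagram of Ref. [7]. At $t=35$ the threshold has moved to $\mu_c=-12.3$, so CB-VM disappears from positive $\mu_2$.

## IV. Conclusion

We have proved that the two-component exciton model has, at its experimental parameters, ground states absent from the iPEPS phase diagram. For $t_1=0$ we have proved that checkerboard order and Bose condensation coexist in two dimensions for every $t_2>0$, immediately above an exactly known threshold. In this limit, enhanced hopping is not needed to create the supersolid.

Two limitations remain. Condensation at $t_1=1$ is not proved, and our argument gives no useful numerical value for $\nu_0$. A scan in $\mu_2$ from 73 to 81 at $\mu_1=122$ would test the prediction directly.

## Appendix: Density bounds and condensation

Fix one checkerboard. Let $\mathcal H$ be the Hamiltonian of component 2 minus $E_0$, and put $P_s=e^{-s\mathcal H}$. Because $E_0$ is the minimum over all particle numbers, $\mathcal H\ge0$ and $\|P_s\|\le1$ in every sector. Set

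$$\ell=\lceil\sqrt{K/\nu}\,\rceil,\qquad\tau=\ell^2,\qquad\Lambda=\ln\ell,$$

where $K$ is fixed below and depends only on $t$. Tile the torus by $J\times J$ cells with sides between $\ell$ and $2\ell$. Write $|a-a'|$ for the graph distance between cells, and $N_a$ for the number of particles in cell $a$.

Constants $c,C$ depend only on $t$ and on fixed exponents. Constants $C_*$ may also depend on the parameters $d$ and $\epsilon$ introduced below. None depends on $\ell$ or $L$. We take $\ell$ large, and then $L$ large.

### 1. One-particle estimates

The form $\langle f,hf\rangle$ is comparable to $\sum|\nabla(f/\varphi)|^2$. Up to the bounded factor $\varphi_x/\varphi_y$, the kernel $q_s=e^{-sh}$ is that of a reversible random walk with periodic rates and uniformly distributed jump directions. The Gaussian bounds for such walks [16] imply, for any fixed $\kappa>0$ and $1\le s\le L^2$,

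$$q_s(x,y)\le\frac Cs\,e^{-\kappa|x-y|/\sqrt s},\qquad q_s(x,y)\ge\frac cs\quad\text{if }|x-y|\le\kappa\sqrt s.\tag{A1}$$

The position of the walk is a martingale. Its maximal displacement up to time $s$ exceeds $R$ with probability at most $Ce^{-\kappa R/\sqrt s}$.

Let $\mathbb Q$ be the path measure of $e^{-sh}$, summed over starting points. Two paths are *in contact* if they come within distance one at a common time. Let ${\rm cap}(\beta)$ be the $\mathbb Q$-measure of the paths in contact with $\beta$. For a free walk $\beta$ of duration $s\ge2$,

$$\mathbb E\,{\rm cap}(\beta)\le Cs/\ln s.\tag{A2}$$

Indeed, the contact time over a period $2s$, integrated against $\mathbb Q$, is at most $Cs$. After a first contact, (A1) gives a mean further contact time of at least $c\int_1^s ds'/s'$.

Suppose next that $\beta$ has duration $\epsilon\tau$, and that its law has density at most $C_*$ relative to a free walk. Then

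$$\mathbb E\,{\rm cap}(\beta)\le C\epsilon\tau/\Lambda+C_*\ell^{3/2}.\tag{A3}$$

To prove this, cut $\beta$ into $\lceil\epsilon\ell\rceil$ equal pieces. Its capacity is at most $C$ times the sum of theirs. Under the free law, each piece has conditional mean capacity at most $C\ell/\Lambda$, by (A2).

The conditional second moment is at most $C\ell^2$, because a contact can begin only initially or at a jump of one of the two paths. The centered sum is thus a martingale with variance at most $C\ell^3$. Changing to the law of $\beta$ gives (A3).

### 2. Local density

**Lemma 1.** *For suitable $K$ there is an integer $m$, comparable to $\Lambda$, such that for all cells $a$, integers $k\ge1$ and $s\ge\tau/2$,*

$$\|N_a^{k/2}P_s\|\le C_k\Lambda^{k/2},\qquad\|1(N_a\le m)P_s\|\le C\Lambda^{-1/2}.$$

The proof adapts the nearest-neighbor estimates of dilute-gas theory [17].

*Upper bound.* Put $\chi(x)=e^{-|x-u|/\ell}$ with $u\in a$, and $\mathcal N=2+\sum_j\chi(x_j)$. Let $\Psi=P_sf$ with $\|f\|=1$, and $y(s)=\langle\Psi,\mathcal N^k\Psi\rangle$. Apply (6) with

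$$G_0^2=2\mathcal N^{k-1},\qquad G_j^2=\chi(x_j)\mathcal N^{k-1}.$$

The right side is at most $-y'/2+Cy/\tau$. On the left, use $\mathcal H\ge0$ for $G_0$ and $\mathcal H\ge h_j-\nu$ for $G_j$.

If $g$ vanishes on a set $Y$ and $1\le R\le C\ell$, then

$$\sum_{{\rm dist}(x,Y)\le R}g(x)^2\le CR^2\Lambda\,\langle g,hg\rangle .$$

This holds because the effective resistance between two points in a square of side $CR$ is $O(\ln 2R)$. Apply it in the variable $x_j$, with $Y$ the other particles and $R_j^2=B\ell^2/[\mathcal N-\chi(x_j)]$. This radius does not depend on $x_j$.

The particles with no neighbor within $R_j$ are mutually separated by $\ell\sqrt{B/\mathcal N}$. Their total $\chi$-weight is at most $C(1+\mathcal N/B)$, which is at most $C+\mathcal N/2$ for a large constant $B$. Summing over $j$ and using Hölder's inequality gives

$$\tau y'\le Cy-\frac c\Lambda\langle\mathcal N^{k+1}\rangle\le Cy-\frac c\Lambda\,y^{1+1/k}.$$

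Hence $y\le C_k\Lambda^k$ for $s\ge\tau/2$, whatever its initial value. Since $N_a\le C\mathcal N$, the first claim follows.

*Lower bound.* Let $a^\circ$ be a central square of $a$ with side $\ell/2$. Let $e(p)\ge0$ be the lowest value of $\mathcal H$ among states with at most $p$ particles in $a^\circ$. To such a state add a labelled particle in the normalized orbital proportional to

$$\varphi(x)\,\phi(x)\min\left\{1,\,2\Lambda^{-1}\ln_+{\rm dist}(x,\xi)\right\}.$$

Here $\xi$ is the configuration of the other particles, and $\phi$ is a fixed smooth bump scaled to the central half of $a^\circ$.

The added particle has no interaction energy. For $p\le\Lambda$, the squared norm before normalization is at least $c\ell^2$. Each particle in $a^\circ$ contributes at most $C/\Lambda$ to the sum of squared gradients, both in $x$ and in its own coordinate. Formula (6), with $x$ as the index $\alpha$, gives

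$$e(p+1)\le e(p)-\nu+\frac{C_0}\tau+\frac{Cp}{\tau\Lambda},$$

where $C_0$ does not depend on $K$. Choose $K=C_0+2$. Then $e(p+1)\le e(p)-1/\tau$ for $p\le3m$, with $m=\lfloor c\Lambda\rfloor$. Thus $e(2m)\ge m/\tau$.

Let $\widetilde N$ count particles with a $C/\ell$-Lipschitz weight equal to one on $a^\circ$ and zero outside $a$. Apply (6) to $\cos\vartheta$ and $\sin\vartheta$, where $\vartheta$ rises linearly from $0$ to $\pi/2$ as $\widetilde N$ goes from $m$ to $2m$. We obtain

$$\frac m\tau\|1(N_a\le m)\Psi\|^2\le\langle\mathcal H\rangle+\frac{C\langle\mathcal N\rangle}{\tau m^2}\le\frac C\tau .$$

This proves the second claim. ∎

A ground state satisfies $P_s\psi=\psi$. Hence $c\Lambda\le\langle N_a\rangle\le C\Lambda$, which gives the density bounds in Theorem 2(ii).

### 3. Removing a world line

Divide imaginary time into steps of length $S=(2+\epsilon)\tau$. Each step contains a window $[s_1,s_2]=[\tau,(1+\epsilon)\tau]$. The kernel of $P_S$ is the total weight of sets $\omega$ of world lines under

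$$W(d\omega)=e^{(E_0+\nu|\omega|)S-I(\omega)}\prod_{X\in\omega}\mathbb Q(dX).$$

Here $I\ge0$ is the time integral of the repulsion, and is infinite if two lines coincide at some time.

Given a tagged line $X$ and a goal cell $g$, perform the following random operation, which we call a *worm*.

1. From the cell of $X(s_1)$, move $d$ steps toward $g$ along a fixed shortest route, stopping if $g$ is reached. Call the resulting cell the *target*.
2. Let $M$ be the number of untagged lines in the target at time $s_1$. Choose each as the *partner* $Z$ with probability $1/\max(M,m)$. With the remaining probability choose none.
3. If there is a partner and $|X(s_2)-X(s_1)|\le\ell$, draw a free bridge $\beta$ from $Z(s_1)$ to $X(s_2)$. Accept it with probability $e^{-I_\beta}$, where $I_\beta$ is its interaction with the lines other than $X$ and $Z$.
4. On acceptance, replace $X$ and $Z$ by the line $Y$ that follows $Z$, then $\beta$, then $X$. The new tag is $Z(S)$. In all other cases delete $X$, and take $X(S)$ as the new tag.

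The output is always an admissible configuration with one line fewer. At times $0$ and $S$, only the tag has been removed. Write the image of $W$ as $W(d\omega)F_g(x,y;\omega)$, where $x$ and $y$ are the old and new tags.

Say that the worm *uses* $Y$, where $Y=Z$ if a partner is chosen but no exchange occurs. The Markov property of $\mathbb Q$ gives, for the contribution to $F_g$ of an exchange using $Y\in\omega$, the bound

$$\frac{e^{\nu S}}{\max(M,m)}\;\frac{q_{s_2}(x,Y(s_2))\;q_{S-s_1}(Y(s_1),y)}{q_{\epsilon\tau}(Y(s_1),Y(s_2))}.\tag{A4}$$

The interaction factor omitted here is at most one. Indeed, the interactions of $Y$ outside the window were already carried by $X$ and $Z$, and those inside it are carried by the acceptance probability. Without an exchange, the interaction factor is also at most one. Note that $\nu S\le C$.

### 4. Second moment

Consider two worms with goals $g_1,g_2$. Define

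$$
(\mathcal Tf)(\eta,y_1,y_2)=\sum_{x_1,x_2}\int_{\omega_S=\eta}W(d\omega)\,F_{g_1}(x_1,y_1;\omega)F_{g_2}(x_2,y_2;\omega)\,f(\omega_0,x_1,x_2),
$$

where $\omega_s$ is the configuration at time $s$. The two tags may coincide.

Let $\gamma_1,\gamma_2$ be the goals of the preceding step, with $|g_i-\gamma_i|\le C$. For $f\ge0$ put

$$\bar f(\xi)=\sum_{x_1\ne x_2\in\xi}f(\xi\setminus\{x_1,x_2\},x_1,x_2),\qquad\|f\|_{\rm w}=\|\bar f\|_2,$$

$$\|f\|_{\rm s}=\Lambda\sum_{a_1,a_2}e^{|a_1-\gamma_1|+|a_2-\gamma_2|}\,\|f\,1(x_1\in a_1,x_2\in a_2)\|_2 .$$

The norm $\|\mathcal Tf\|_{\rm s}$ is centered on $g_1,g_2$.

**Lemma 2.** *One can fix $d$ and $\epsilon$ so that, for large $\ell$ and with $\delta=C_*\Lambda^{-1/4}$,*

$$\|\mathcal Tf\|_{\rm s}\le\tfrac12\|f\|_{\rm s}+C\|f\|_{\rm w},\qquad
\|\mathcal Tf\|_{\rm w}\le\|f\|_{\rm w}+\delta e^{-|\gamma_1-\gamma_2|}\|f\|_{\rm s}.$$

*Decomposition.* Suppose the two worms do not use the same line, and undo both operations. The integral becomes one over the unused lines $\omega^\circ$ and those of the paths $X^i,Z^i,\beta^i$ that are present. Relative to $W(d\omega^\circ)$ times the free line and bridge measures, its density is at most $Cm^{-p}$, where $p$ is the number of partners.

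Let $\mathcal T_0$ be the part in which no path of one worm is in contact with a path of the other. Put $\mathcal E=\mathcal T-\mathcal T_0$.

In $\mathcal T_0$ all mutual interaction factors equal one. Its density is exactly that of the physical configuration $\omega^\circ\cup\{X^i,Z^i\}$, in which two tags run the worm independently and choose partners among the untagged lines. These choices have total probability at most one. Therefore

$$\overline{\mathcal T_0f}\le P_S\bar f,\qquad\|\mathcal T_0f\|_{\rm w}\le\|f\|_{\rm w}.\tag{A5}$$

*Block bound.* Single out $r\le5$ lines, including both tags, and fix their cells at times $0,s_1,s_2,S$. Suppose their integrated weight is at most $k(\mathbf x,\mathbf y)$, a function of their endpoints only, while the other lines have weight $W$. The corresponding part $\mathcal K$ of $\mathcal T$ obeys

$$\|\mathcal Kf\|_2+\Lambda^{-1}\|\mathcal Kf\|_{\rm w}\le C\Lambda^{r-2}\|k\|_{\rm HS}\|f\|_2,\tag{A6}$$

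where HS denotes the Hilbert–Schmidt norm.

To prove this, regard $f$ and a test function as functions of the singled-out endpoints and the remaining configuration. Let $N$ count the remaining particles in the cells involved. Singling out $r-2$ untagged particles counts each configuration at most $C(N+1)^{r-2}$ times. By Lemma 1,

$$\|(N+1)^{(r-2)/2}P_S(N+1)^{(r-2)/2}\|\le C\Lambda^{r-2}.$$

For $\|\cdot\|_{\rm w}$, two more particles are singled out in the test function, which costs another factor $\Lambda$. This proves (A6). The factor $\Lambda$ for each partner cancels its factor $1/m$, and we omit both from now on.

Let $\Sigma$ be the total distance between successive cells of the singled-out lines. Applying (A1) before and after the window gives

$$k\le C\ell^{-2r}e^{-\kappa\Sigma},\qquad\|k\|_{\rm HS}\le Ce^{-\kappa\Sigma},\tag{A7}$$

with $\kappa$ as large as we wish. The constant is independent of $d$ and $\epsilon$. A partner's cell at $s_1$ is determined by that of its tag, so the sums over cells converge. An exchange never moves a tag's cell away from its goal. The weight in $\|\cdot\|_{\rm s}$ therefore grows by at most $Ce^\Sigma$.

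*Bound on $\mathcal E$.* First consider contacts, and let $\varrho$ be the distance between the initial cells of the tags. Sum over the endpoints within the fixed cells and divide by $\ell^{2r}$. The law of each path is then dominated by $C_*$ times that of a free walk started uniformly in a cell. For bridges this uses the lower bound in (A1).

The two worms are independent under the dominating measure. By (A2), contact has probability at most $C_*/\Lambda$. By the displacement bound, it also has probability at most $C_*e^{-\kappa\varrho}$. Since $\|k\|_{\rm HS}^2\le(\sup k)\sum k$, we obtain, for any fixed $\kappa$,

$$\|k\|_{\rm HS}\le C_*\Lambda^{-1/4}e^{-\kappa(\Sigma+\varrho)}.$$

Next suppose both worms use the same line $Y$. By (A4) and (A1), each factor $F$ is at most

$$\frac{C_*\,\ell^{-2}}{\max(M,m)}\,e^{-\kappa(|x-Y(s_1)|+|y-Y(s_1)|)/\ell}.$$

The same bound holds without an exchange, since $X(s_1)$ is within $d$ cells of the target. Summing over the $M$ lines of a target gives $M/\max(M,m)^2\le1/m$. So (A6) applies with $r=2$, a factor $C_*/m$, and exponential decay in all distances.

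Finally, $|\gamma_1-\gamma_2|\le\varrho+|a_1-\gamma_1|+|a_2-\gamma_2|$. Summing over cells yields

$$\|\mathcal Ef\|_{\rm s}\le\delta\|f\|_{\rm s},\qquad\|\mathcal Ef\|_{\rm w}\le\delta e^{-|\gamma_1-\gamma_2|}\|f\|_{\rm s}.\tag{A8}$$

*Bound on $\|\mathcal T_0f\|_{\rm s}$.* The following five cases cover all possibilities.

1. **Both exchanges succeed, and both targets are the goals.** At time $s_1$, a configuration $\xi$ with specified new tags has weight at most $m^{-2}(P_\tau\bar f)(\xi)$, and these tags lie in $g_1,g_2$. By Lemma 1, this function has $\ell^2$ norm at most $C\Lambda^{-1}\|f\|_{\rm w}$. Propagating the two new tags freely to time $S$ gives a contribution $C\|f\|_{\rm w}$.

2. **Both succeed, and some target is not the goal.** That tag moves $d$ cells closer to its goal. By (A6) and (A7), the contribution is at most $Ce^{-d}\|f\|_{\rm s}$.

3. **Some worm has no partner.** This requires fewer than $m$ unused lines in its target at $s_1$. Inserting this projection in the proof of (A6) and using Lemma 1 gives $C\Lambda^{-1/2}\|f\|_{\rm s}$.

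4. **Some tag moves more than $\ell$ in the window.** By (A1), this adds a factor $C\epsilon$ to (A7). The contribution is at most $C\epsilon\|f\|_{\rm s}$.

5. **Some bridge is rejected.** The rejection probability is at most the number of unused lines in contact with $\beta$. Single out such a line, at the cost of a factor $\Lambda$ in (A6). Bound all kernels outside the window by (A1). After summing over its cells, this line contributes a factor $C\ell^{-2}{\rm cap}(\beta)$. The endpoints of $\beta$ are now dominated by uniform distributions on cells at most $d+C$ apart, so (A3) applies. The contribution is at most $(C\epsilon+C_*\Lambda\ell^{-1/2})\|f\|_{\rm s}$.

Choose $d$ large, then $\epsilon$ small, then $\ell$ large. Together with (A5) and (A8), these bounds prove Lemma 2. ∎

### 5. Random guides and long-range order

We use a pinned version of the multiscale paths of Refs. [11,18]. Choose $p$ with $J\le2^p<2J$. For cells $a$ and $v$, let $\gamma(k)$, $0\le k\le2^p$, be the integer part, modulo $J$, of

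$$a+\frac k{2^p}(v-a)+\sum_{j=0}^{p-1}2^{2j/3}\sum_{i=1}^{2^{p-j}-1}U_{ji}\left(1-|2^{-j}k-i|\right)_+ .$$

The $U_{ji}$ are independent and uniform on $[0,1]^2$. This guide joins $a$ to $v$. Its steps are bounded, because $\sum_j2^{-j/3}<\infty$.

For two independent guides put $z_k=e^{-|\gamma_1(k)-\gamma_2(k)|}$. Condition on all the $U_{ji}$ that affect times up to $k$. For $k'>k$, let $l=\min(k'-k,2^p-k')$.

If $l\ge4$, choose $j$ with $l/4<2^j\le l/2$. The level-$j$ node nearest to $k'$ carries a variable that has not been conditioned on. It spreads $\gamma_1(k')$ over a square of side at least $c\,l^{2/3}$. The conditional mean of $z_{k'}$ is thus at most $C(1+l)^{-4/3}$, which is summable over $k'$.

Ordering the times in the expansion of a power gives $\mathbb E(\sum_kz_k)^q\le q!\,C^q$. Hence

$$\mathbb E\exp\Big(C'\delta\sum_kz_k\Big)\le2\tag{A9}$$

for any fixed $C'$, once $\ell$ is large.

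Let $\psi\ge0$ be the normalized ground state in a minimizing sector with $N$ particles. Take a site $u$ in cell $a$. Start from $f_0(\eta,x_1,x_2)=1(x_1=x_2=u)\,\psi(\eta\cup u)$, and iterate $\mathcal T$ with goals given by the two guides.

Put $A_k=\max(\|f_0\|_{\rm s},\|f_0\|_{\rm w},\dots,\|f_k\|_{\rm w})$. By induction, Lemma 2 gives

$$\|f_k\|_{\rm s}\le C'A_k,\qquad A_{k+1}\le(1+C'\delta z_k)A_k .$$

Since $A_0\le\Lambda$, (A9) implies

$$\mathbb E\|f_{2^p}\|_{\rm s}\le C\Lambda.\tag{A10}$$

Let $T=2^pS$. Let $\bar F(u,y;\omega)$ be the product of the factors $F$ along one guide, summed over intermediate tags and averaged over the guide. Each worm step preserves total weight, so

$$\langle n_u\rangle=\int W(d\omega)\,\psi(\omega_0\cup u)\sum_y\bar F(u,y;\omega)\,\psi(\omega_T\cup y).$$

Write $a(y)$ for the cell of $y$, and put $G=\sum_ye^{-|a(y)-v|}\,b_y\psi$. The Cauchy–Schwarz inequality gives

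$$
\langle n_u\rangle^2\le\langle G,P_Tb_u\psi\rangle\;\mathbb E\sum_{\eta,y_1,y_2}f_{2^p}(\eta,y_1,y_2)\,\frac{\psi(\eta\cup y_1)\,\psi(\eta\cup y_2)}{G(\eta)} .
$$

Use $\psi(\eta\cup y_2)/G(\eta)\le e^{|a(y_2)-v|}$, and apply Cauchy–Schwarz within each pair of cells. The last sum is at most $C\ell^2\|f_{2^p}\|_{\rm s}$. By (A10),

$$\langle n_u\rangle^2\le C\ell^2\Lambda\sum_ye^{-|a(y)-v|}\langle b_y\psi,P_Tb_u\psi\rangle .$$

Sum over all sites $u$ and all cells $v$. With $B=\sum_xb_x$ and $\|P_T\|\le1$,

$$\frac{J^2N^2}{L^2}\le C\ell^2\Lambda\,\langle B\psi,P_TB\psi\rangle\le C\ell^2\Lambda\,\|B\psi\|^2 .$$

Since $J\ge L/2\ell$, we conclude that

$$\psi_2^2\ge\frac{c\,\rho_2^2}{\ell^4\Lambda}>0,$$

uniformly in $L$. The ground state is unique at fixed $N$ and fixed checkerboard, and $B^\dagger B$ preserves both. The bound therefore extends to every ground state. This completes the proof of Theorem 2. ∎
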